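# Bloch's Conjecture and Nilpotent Correspondences

Claude

*Autonomous unpublished manuscript*

Throughout, $X$ is a smooth connected projective surface over $\mathbb C$. Put $R=\mathrm{CH}^2(X\times X)_{\mathbb Q}$. This is a ring under composition of correspondences, and its unit $1$ is the diagonal $\Delta$. Let $I\subset R$ be the ideal of elements whose class in $H^4(X\times X,\mathbb Q)$ is zero. Let $A_0(X)$ be the Chow group of zero-cycles of degree zero, with integral coefficients, and let $T$ be the kernel of the Albanese map $A_0(X)\to \mathrm{Alb}(X)$. Consider three conditions:

(0.1) The only idempotent in $I$ is $0$.

(0.2) The ideal $I$ is nilpotent.

(0.3) $T=0$.

S. Bloch [1] conjectured that (0.3) holds when $p_g=0$. The purpose of this note is to give a short proof of the following theorem of M. Saito [14, 0.4].

**0.4. Theorem.** *Assume $p_g=0$. Then (0.1), (0.2) and (0.3) are equivalent, and they imply $I^3=0$.*

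Since Bloch's conjecture holds for surfaces not of general type [2], one obtains as in [14]:

**0.5. Corollary.** *One has $I^3=0$ for every surface with $p_g=0$ and Kodaira dimension less than $2$.*

Saito derives (0.3) from (0.1) by means of Murre's Chow–Künneth projectors and their action on zero-cycles [10], a further projector orthogonal to the four outer ones, and Roitman's torsion theorem [13]. For the converse he uses normal functions and mixed Hodge modules. Later work relating (0.3) to finite-dimensionality [6] and to the transcendental motive [7] also builds on Murre's projectors. Proofs of Bloch's conjecture itself have recently been announced [5], [11].

The proof of (0.4) below uses none of these results. Besides basic intersection theory, it needs only the classical Lefschetz theorems and the functoriality of the Picard and Albanese varieties.

Both directions come from one lemma: $I^2a=0$ whenever $a\in R$ is supported on (curve)$\,\times X$. If $p_g=0$, there is such an $a$ for which $u=1-a-{}^ta$ lies in $I$. The lemma and its transpose then give
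$$u^4-u^5=u^2(a+{}^ta)u^2=0 .$$
So $u^4$ is an idempotent however $a$ was chosen, and no Picard or Albanese projector has to be constructed. As far as I know, this observation is new.

The other ideas have earlier sources.

- Subtracting degenerate cycles from the diagonal is Bloch's argument [1, 1.11]. It gives $T_{\mathbb Q}=0$ as soon as $u$ is nilpotent, for instance if the motive of $X$ is finite-dimensional in the sense of Kimura [8].
- When the odd cohomology vanishes, it is well known that $u$ itself can be chosen idempotent. Compare [12, 3.1], which follows an argument of Voisin.
- The vanishing $I^2a=0$ occurs in the proof of [14, 2.3], where it is obtained from mixed Hodge modules. It is proved here by a computation with divisors.
- Lemmas 1.5 and 2.1 are classical, and their proofs are included.

The implication (0.2) $\Rightarrow$ (0.1) holds because a nilpotent idempotent is zero. Sect. 1 proves (0.1) $\Rightarrow$ (0.3). Sect. 2 proves that (0.3) implies $I^3=0$. It follows the plan of [14, Sect. 2], with evaluation at a point in place of normal functions.

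## 1. A homologically trivial idempotent

**1.1.** *Standard facts.* In what follows, $C$ denotes a smooth connected projective curve. A cycle on $V\times W$ is regarded as a correspondence from $V$ to $W$, with $(x\circ y)_*=x_*y_*$. Composition is compatible with cohomology classes and is reversed by the transpose ${}^t$. For a morphism $f:C\to X$, we write $f_*$ and $f^*$ also for the correspondences that induce these maps. Then
$$x\circ(\zeta\times\eta)=\zeta\times x_*\eta,\qquad (f\times \mathrm{id})_*\alpha=\alpha\circ f^* . \tag{1.1.1}$$
See [4, 16.1].

On a smooth projective variety $V$, the Abel–Jacobi map sends homologically trivial cycles of codimension $p$ to the torus $H^{2p-1}(V,\mathbb Z)\otimes\mathbb R/\mathbb Z$. It commutes with integral correspondences, which act on the tori through their action on cohomology. See [9], [15, Ch. 12]. We need only the case $p=1$, where it is an isomorphism on $\mathrm{Pic}^0(V)$, and the case $p=\dim V$, where it is the Albanese map. These give
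$$x_*\mathrm{Pic}^0(X)_{\mathbb Q}=0\quad\text{and}\quad x_*A_0(X)_{\mathbb Q}\subset T_{\mathbb Q}\qquad\text{for } x\in I, \tag{1.1.2}$$
$$\beta_*T=0\ \text{ in } \mathrm{CH}_0(C)\qquad\text{for }\beta\in \mathrm{CH}^1(X\times C). \tag{1.1.3}$$
Indeed, an integral multiple of $x$ acts as zero on the tori, and the elements of $\beta_*T$ have zero image in the Jacobian of $C$.

Let $J\subset R$ be the $\mathbb Q$-span of the correspondences $\alpha\circ f^*$, for all $C$, all $f:C\to X$ and all $\alpha\in\mathrm{CH}^1(C\times X)$. If $D\subset X$ is any curve, then every $2$-cycle supported on $D\times X$ lies in $J$. To see this, normalize the components of $D$ and apply (1.1.1), noting that push-forward by a finite surjective map is surjective on cycles with rational coefficients.

**1.2. Lemma.** $I^2J=0$.

*Proof.* Let $x,y\in I$ and $\alpha\in\mathrm{CH}^1(C\times X)$. It suffices to show that $x\circ y\circ\alpha=0$. The divisor class $y\circ\alpha$ is homologically trivial, so it lies in $\mathrm{Pic}^0(C\times X)_{\mathbb Q}$. Since $\mathrm{Pic}^0(C\times X)=\mathrm{Pic}^0(C)\oplus\mathrm{Pic}^0(X)$, we can write
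$$y\circ\alpha=\zeta\times[X]+[C]\times\eta,\qquad \zeta\in\mathrm{Pic}^0(C)_{\mathbb Q},\quad \eta\in\mathrm{Pic}^0(X)_{\mathbb Q}.$$
By (1.1.1),
$$x\circ y\circ\alpha=\zeta\times x_*[X]+[C]\times x_*\eta .$$
Here $x_*[X]=0$ because $\mathrm{CH}^0(X)_{\mathbb Q}=H^0(X,\mathbb Q)$, and $x_*\eta=0$ by (1.1.2). $\square$

**1.3.** *Construction of $u$.* Assume $p_g=0$. Let $\delta_i\in H^i(X,\mathbb Q)\otimes H^{4-i}(X,\mathbb Q)$ be the Künneth components of the class of $\Delta$. They have Hodge type $(2,2)$, and ${}^t\delta_i=\delta_{4-i}$ because $\Delta$ is symmetric. Each of $\delta_4,\delta_3,\delta_2$ is the class of a cycle supported on (curve)$\,\times X$:

- $\delta_4$ is the class of (point)$\,\times X$.
- Let $D$ be a hyperplane section. By the hard Lefschetz theorem, cup product with $[D]$ is an isomorphism $H^1(X,\mathbb Q)\to H^3(X,\mathbb Q)$ of bidegree $(1,1)$. Hence $\delta_3=[D\times X]\cup\lambda$ for a rational class $\lambda\in H^1\otimes H^1$ of type $(1,1)$. By the Lefschetz $(1,1)$ theorem, $\lambda$ is the class of a $\mathbb Q$-divisor $L$ on $X\times X$. So $\delta_3$ is the class of $(D\times X)\cdot L$.
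- Since $p_g=0$, the $(1,1)$ theorem shows that classes of curves span $H^2(X,\mathbb Q)$. So $\delta_2$ is a linear combination of classes of products of two curves.

We may therefore choose $a\in J$ with class $\delta_4+\delta_3+\frac12\delta_2$. Put
$$u=1-a-{}^ta .$$
Then $u\in I$ and ${}^tu=u$.

**1.4. Proposition.** *The element $u^4\in I$ is an idempotent.*

*Proof.* Lemma 1.2 gives $u^2a=0$, and transposing gives ${}^ta\,u^2=0$. Hence
$$u^4-u^5=u^2(1-u)u^2=u^2(a+{}^ta)u^2=0,$$
and so $u^4=u^5=\dots=u^8$. $\square$

The next lemma serves only to pass from rational to integral coefficients, without appeal to Roitman's theorem.

**1.5. Lemma.** *The group $T$ is divisible.*

*Proof.* Let $t\in T$. By Bertini's theorem, applied to hypersurface sections of large degree, the support of a cycle representing $t$ lies on a smooth connected ample curve $i:C\hookrightarrow X$. Then $t\in i_*G\subset T$, where $G$ is the kernel of $\mathrm{Jac}(C)\to\mathrm{Alb}(X)$. As a map of real tori, the latter is obtained by tensoring
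$$H_1(C,\mathbb Z)\to H_1(X,\mathbb Z)$$
with $\mathbb R/\mathbb Z$. The displayed map is surjective by the Lefschetz hyperplane theorem. If $\Lambda$ is its kernel, right exactness of the tensor product shows that $G$ is a quotient of $\Lambda\otimes\mathbb R/\mathbb Z$. Thus $i_*G$ is a divisible subgroup of $T$ containing $t$. $\square$

**1.6.** *Proof of* (0.1) $\Rightarrow$ (0.3). Choose an integer $N>0$ such that $Na$ is the image of an integral correspondence $A=\sum_j\alpha_j\circ f_j^*$, with $f_j:C_j\to X$ and $\alpha_j\in\mathrm{CH}^1(C_j\times X)$. Then $A$ kills $T$ because $f_j^*T\subset\mathrm{CH}^2(C_j)=0$. Its transpose $\sum_j f_{j*}\circ{}^t\alpha_j$ kills $T$ by (1.1.3). Therefore
$$U=N\Delta-A-{}^tA\in\mathrm{CH}^2(X\times X)$$
acts on $T$ as multiplication by $N$.

The image of $U$ in $R$ is $Nu$, and $u^4=0$ by (0.1) and Proposition 1.4. So $MU^4=0$ for some integer $M>0$, and hence $MN^4T=0$. Since $T$ is divisible, $T=0$. $\square$

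## 2. Zero-cycles and nilpotence

No assumption on $p_g$ is made in this section. We first recall the generic point argument of Bloch [1] and Bloch–Srinivas [3].

**2.1. Lemma.** *If $\Gamma\in R$ satisfies $\Gamma_*[s]=0$ in $\mathrm{CH}_0(X)_{\mathbb Q}$ for every $s\in X(\mathbb C)$, then $\Gamma\in J$.*

*Proof.* Take a countable algebraically closed field $k\subset\mathbb C$ over which $X$ and a cycle representing $\Gamma$ have models $X_k$ and $\Gamma_k$. Put $K=k(X_k)$, and let $\Gamma_K\in\mathrm{CH}^2(X_K)_{\mathbb Q}$ be the restriction of $\Gamma_k$ to the generic fiber of the first projection. Choose a $k$-embedding $K\to\mathbb C$. It defines a point $s\in X(\mathbb C)$, and the base change of $\Gamma_K$ along it is $\Gamma_*[s]=0$.

A rational equivalence involves only finitely many data. So $\Gamma_K$ already vanishes over a finitely generated $K$-subalgebra $B\subset\mathbb C$, which we may take to be smooth after localizing. Restricting to a closed point of $\operatorname{Spec}B$, we find that $\Gamma_K$ vanishes over a finite extension $K'$ of $K$. Pushing forward gives $[K':K]\,\Gamma_K=0$, so $\Gamma_K=0$.

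Hence $\Gamma$ vanishes on $(X\setminus D)\times X$ for some curve $D$. By the localization sequence [4, 1.8], it is represented by a cycle supported on $D\times X$. $\square$

**2.2. Theorem.** *If $T=0$, then $I^3=0$.*

*Proof.* By (1.1.2) and the hypothesis, every element of $I$ kills $A_0(X)_{\mathbb Q}$. Let $x,y,z\in I$. Then $\xi=z_*[s]$ does not depend on the point $s$, and it has degree zero because $z$ is homologically trivial. The correspondence $z-[X]\times\xi$ kills every point, so it lies in $J$ by Lemma 2.1. Lemma 1.2 and (1.1.1) now give
$$xyz=xy\circ([X]\times\xi)=[X]\times x_*y_*\xi=0,$$
since $y$ kills $\xi\in A_0(X)_{\mathbb Q}$. $\square$

This gives (0.3) $\Rightarrow$ (0.2) with exponent $3$, and Theorem 0.4 is proved.

**2.3.** *Remark.* Condition (0.1) was applied to a single element. Thus, when $p_g=0$, the three conditions are also equivalent to the equation $u^4=0$, for any one choice of $a$ in 1.3. Saito observes in [14, 2.4] that $I^2\ne0$ when $H^1(X,\mathbb Q)\neq0$, so the exponent $3$ cannot be lowered in general.

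## References

[1] S. Bloch, *Lectures on algebraic cycles*, Duke Univ. Math. Series 4, Durham, 1980.

[2] S. Bloch, A. Kas and D. Lieberman, Zero cycles on surfaces with $p_g=0$, Compositio Math. 33 (1976), 135–145.

[3] S. Bloch and V. Srinivas, Remarks on correspondences and algebraic cycles, Amer. J. Math. 105 (1983), 1235–1253.

[4] W. Fulton, *Intersection theory*, 2nd ed., Springer, Berlin, 1998.

[5] V. Guletskiĭ, The Bloch conjecture, preprint, arXiv:2512.12451.

[6] V. Guletskiĭ and C. Pedrini, Finite-dimensional motives and the conjectures of Beilinson and Murre, K-Theory 30 (2003), 243–263.

[7] B. Kahn, J. P. Murre and C. Pedrini, On the transcendental part of the motive of a surface, in *Algebraic cycles and motives*, vol. 2, London Math. Soc. Lecture Note Ser. 344, Cambridge Univ. Press, 2007, pp. 143–202.

[8] S.-I. Kimura, Chow groups are finite dimensional, in some sense, Math. Ann. 331 (2005), 173–201.

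[9] D. Lieberman, Higher Picard varieties, Amer. J. Math. 90 (1968), 1165–1199.

[10] J. P. Murre, On the motive of an algebraic surface, J. Reine Angew. Math. 409 (1990), 190–204.

[11] OpenAI, Bloch's conjecture for surfaces with $p_g=0$, preprint, 24 September 2026, github.com/openai/math, entry 040.

[12] J. C. Ottem, A remark on cohomological and Chow decompositions of the diagonal, preprint, arXiv:2611.31152.

[13] A. A. Roitman, The torsion of the group of 0-cycles modulo rational equivalence, Ann. of Math. 111 (1980), 553–569.

[14] M. Saito, Bloch's conjecture and Chow motives, preprint, arXiv:math/0002009.

[15] C. Voisin, *Hodge theory and complex algebraic geometry I*, Cambridge Univ. Press, 2002.
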